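\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Hecke curves and $\U^*(2n)$-Higgs bundles]
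{Hecke curves and the connectedness of the moduli of $\U^*(2n)$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By means of Hecke curves in the nilpotent cone, we give a short proof of the
theorem of Garc\'ia-Prada and Oliveira that $\U^*(2n)$-Higgs bundles on a compact
Riemann surface have a connected moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq 2$. For a real reductive Lie
group $G$, the polystable $G$-Higgs bundles on $X$ are parametrized by a moduli
space $\M_G$. The problem of counting its connected components goes back to Hitchin
\cite{hitchin:1987,hitchin:1992}, who found that the topological invariants do not
always tell them apart. This paper concerns $\U^*(2n)=\GL(n,\HH)$, the quaternionic
real form of $\GL(2n,\CC)$. We give a new proof of the following result of
Garc\'ia-Prada and Oliveira \cite{go:2011}.

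\begin{theorem*}
For every $n\geq 1$, the space $\M_{\U^*(2n)}$ is connected.
\end{theorem*}

The proof in \cite{go:2011} classifies the local minima of the $L^2$-norm of the
Higgs field. It requires the Hitchin--Kobayashi correspondence, a smoothness
criterion from deformation theory, the computation of the Hessian at Hodge bundles,
and separate arguments for non-simple and for strictly polystable objects. The same
method was later applied to $\Sp(2p,2q)$ in \cite{go:2014} and to complex groups in
\cite{go:2017}. We know of no other proof of the theorem. Hitchin and Schaposnik
\cite{hitchin-schaposnik} identified the generic fibre of the Hitchin map for
$\SU^*(2n)$ with a moduli space of rank two bundles, which is connected, but this
does not by itself rule out components lying over singular spectral curves.

Our argument is algebraic and does not involve the local structure of the moduli
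space. Scaling the Higgs field $\varphi$, we find in each component a point where
$\varphi$ is nilpotent, and so kills a line subbundle $L$. An explicit family over
$\PP^1$ then raises $\deg L$ by one. Along this family the degree of any subbundle
goes up by at most one, so if we start from a stable object the whole family is
semistable. As $\deg L$ cannot grow forever, we arrive at a point which is not
stable. Such a point is a direct sum, and induction on the rank applies. The
induction runs over the groups $\U^*(2n)$ and $\GL(n,\CC)$ together, so it also
recovers the connectedness of the degree zero moduli space for $\GL(n,\CC)$, due to
Simpson \cite[\S 11]{simpson:1994}. We take from the literature only the
construction of the moduli spaces and the properness of the Hitchin map. The only
moduli space assumed to be connected is the Jacobian.

The families that we use are Hecke curves. These, together with the estimate of how
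they affect stability, come from Narasimhan and Ramanan \cite{narasimhan-ramanan}.
For symplectic bundles, the Hecke correspondence was studied by Biswas and G\'omez
\cite{biswas-gomez} and Hecke curves by Choe, Chung and Lee \cite{choe-chung-lee}.
Hecke curves in the nilpotent cone for $\GL(n,\CC)$ appear in the work of Hausel and
Hitchin \cite[\S 4]{hausel-hitchin} on very stable Higgs bundles. The idea of
deforming the bundle in a direction that commutes with $\varphi$ is already present
in \cite[\S 11]{simpson:1994} and \cite[\S 4]{go:2011}. What we add is the
observation that chains of Hecke curves must reach a decomposable point, and that
this can replace the Morse theory.

By the non-abelian Hodge correspondence
\cite{hitchin:1987,donaldson,corlette,simpson:1988,ggm}, $\M_{\U^*(2n)}$ is
homeomorphic to the $\U^*(2n)$-character variety of $X$. As in \cite{go:2011}, the
theorem therefore has a second form.

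\begin{theorem*}
The conjugacy classes of reductive homomorphisms $\pi_1X\to\U^*(2n)$ form a
connected space.
\end{theorem*}

\section{$\U^*(2n)$-Higgs bundles}

We regard $X$ as a smooth projective curve and write $K$ for its canonical bundle.

\begin{definition}
A \emph{$\GL(n,\CC)$-Higgs bundle} consists of a vector bundle $W$ of rank $n$ on
$X$ and a homomorphism $\varphi:W\to W\otimes K$. In this paper we always require
$\deg W=0$.

A \emph{$\U^*(2n)$-Higgs bundle} consists of a vector bundle $W$ of rank $2n$, a
symplectic form $\Omega$ on $W$, and a homomorphism $\varphi:W\to W\otimes K$
satisfying $\Omega(\varphi u,v)=\Omega(u,\varphi v)$.
\end{definition}

In the second case $W\cong W^*$, so that again $\deg W=0$. From now on $G$ stands
for either $\GL(n,\CC)$ or $\U^*(2n)$, and we refer to the latter as the
\emph{symplectic case}. We often denote a $G$-Higgs bundle just by $W$.

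\begin{example}\label{ex:hyperbolic}
A $\GL(k,\CC)$-Higgs bundle $(V,\psi)$ gives rise to a $\U^*(2k)$-Higgs bundle
$V\oplus V^*$, with
\[
\Omega\big((v,\xi),(v',\xi')\big)=\xi'(v)-\xi(v')
\qquad\text{and}\qquad \varphi=\psi\oplus\psi^t.
\]
\end{example}

\section{Moduli spaces}

\subsection{Stability conditions}

A subsheaf $S\subset W$ is \emph{invariant} if $\varphi(S)\subset S\otimes K$. We
call $S$ \emph{admissible} if it is invariant, $0<\rk S<\rk W$ and, in the
symplectic case, $S$ is isotropic.

\begin{definition}\label{def:stability}
A $G$-Higgs bundle $W$ is \emph{semistable} if $\deg S\leq 0$ for all admissible
$S\subset W$, and \emph{stable} if $\deg S\leq -1$ for all admissible $S\subset W$.
\end{definition}

Saturation preserves admissibility and does not lower the degree, so one may equally
test subbundles only. For $\GL(n,\CC)$ these are the usual notions, and
\emph{polystable} means a direct sum of stable Higgs bundles of degree zero.

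Let us check that in the symplectic case they agree with the general notions of
\cite{ggm}, which are the ones adopted in \cite{go:2011}. There one considers
filtrations $0=S_0\subsetneq\dots\subsetneq S_m=W$ by invariant subbundles, with
$m\geq 2$ and $S_{m-j}=S_j^\perp$, and real weights $\lambda_1<\dots<\lambda_m$ with
$\lambda_{m+1-j}=-\lambda_j$. Semistability (resp.\ stability) asks that
\[
d=\sum_{j=1}^{m-1}(\lambda_j-\lambda_{j+1})\deg S_j
\]
be always non-negative (resp.\ positive). A semistable object is \emph{polystable}
if every filtration with $d=0$ splits compatibly with $\Omega$ and $\varphi$. Now if
$S$ is an invariant subbundle then so is $S^\perp$, and $\deg S^\perp=\deg S$ because
$W/S^\perp\cong S^*$. Since one of $S_j$ and $S_j^\perp$ is isotropic, the conditions
of Definition \ref{def:stability} imply those on $d$. The converse follows by taking
the filtration $0\subset S\subseteq S^\perp\subset W$.

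\subsection{The moduli space and the Hitchin map}

We shall use two general facts. For $\GL(n,\CC)$ they are proved in
\cite{nitsure} and \cite[\S 6]{simpson:1994}. For principal bundles with a twisted
section of an associated vector bundle, a setting which includes both of our cases,
they are proved in \cite[\S 2.8]{schmitt}.

\begin{enumerate}
\item[(M1)] The isomorphism classes of polystable $G$-Higgs bundles are the points
of a quasi-projective GIT quotient $\M_G$, which is a coarse moduli space for
$S$-equivalence classes of semistable ones. In particular, a family of semistable
objects parametrized by a variety $T$ defines a morphism $T\to\M_G$, and an operation
on families which preserves semistability defines a morphism of moduli spaces. An
object $S$-equivalent to a stable one is isomorphic to it.
\item[(M2)] The \emph{Hitchin map}
$h:\M_G\to\bigoplus_{i=1}^{\rk W}H^0(X,K^i)$, given by the coefficients of the
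characteristic polynomial of $\varphi$, is proper.
\end{enumerate}

\subsection{Strictly polystable Higgs bundles}

Consider the \emph{sum maps}
\begin{align}
\M_{\GL(k,\CC)}\times\M_{\GL(n-k,\CC)}&\longrightarrow\M_{\GL(n,\CC)},
&(V,W')&\longmapsto V\oplus W',\label{eq:sum1}\\
\M_{\GL(k,\CC)}\times\M_{\U^*(2n-2k)}&\longrightarrow\M_{\U^*(2n)},
&(V,W')&\longmapsto (V\oplus V^*)\oplus W'.\label{eq:sum2}
\end{align}
In \eqref{eq:sum1} we take $1\leq k<n$. In \eqref{eq:sum2} we take $1\leq k\leq n$,
the space $\M_{\U^*(0)}$ is a point, and $W'$ is orthogonal to the summand
$V\oplus V^*$ of Example \ref{ex:hyperbolic}.

\begin{lemma}\label{lem:sums}
The sum maps are well-defined morphisms, and every point of $\M_G$ which is not
stable lies in the image of one of them.
\end{lemma}

\begin{proof}
By (M1), for the first claim it is enough to see that sums of semistable objects are
semistable. Let $S\subset(V\oplus V^*)\oplus W'$ be admissible. The filtration by
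$V$ and $V^\perp=V\oplus W'$ cuts $S$ into three graded pieces, which are invariant
subsheaves of $V$, $W'$ and $V^*$. The middle one is isotropic. Moreover $V^*$ is
semistable, as one sees by taking annihilators. So each piece has degree at most
zero, and $\deg S\leq 0$. For \eqref{eq:sum1} the same argument applies with two
pieces.

If $W$ is polystable but not stable, it has an admissible subbundle $V$ of degree
zero. Polystability splits the filtration $V\subset W$, or
$V\subseteq V^\perp\subset W$ in the symplectic case, and this writes $W$ as in
\eqref{eq:sum1} or \eqref{eq:sum2}. Both $V$ and $W'$ are semistable, because their
admissible subsheaves are admissible in $W$.
\end{proof}

\section{Hecke curves in the nilpotent cone}

In this section $r=\rk W\geq 2$, and $x$ is a fixed point of $X$.

\begin{lemma}\label{lem:hecke}
Let $W$ be a stable $G$-Higgs bundle with $\varphi$ nilpotent, and let $L\subset W$
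be a line subbundle with $\varphi(L)=0$. There is a family $(W_t)_{t\in\PP^1}$ of
semistable $G$-Higgs bundles with nilpotent Higgs field such that $W_0=W$, and such
that $W_\infty$ has a subbundle $L(x)$ killed by the Higgs field.
\end{lemma}

\begin{proof}
We first choose a subbundle $F\subset W$ of rank $r-1$ with
\[
L\subset F\qquad\text{and}\qquad\varphi(W)\subset F\otimes K.
\]
For $\GL(n,\CC)$ it exists because the Higgs field induced on $W/L$ is nilpotent,
hence not of full rank. In the symplectic case we take $F=L^\perp$. This contains $L$
since $\Omega$ is alternating, and $\Omega(L,\varphi W)=\Omega(\varphi L,W)=0$.

On a small Zariski neighbourhood $U$ of $x$, take a function $z$ with divisor $x$ and
a frame $e_1,\dots,e_r$ of $W$ such that $e_1$ spans $L$ and $e_1,\dots,e_{r-1}$ span
$F$. In the symplectic case we choose $e_r$ with $\Omega(e_1,e_r)=1$, and then
$e_2,\dots,e_{r-1}$ orthogonal to both $e_1$ and $e_r$. Define $W_t$ to be the bundle
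which equals $W$ on $X\setminus\{x\}$, and whose frame on $U$ is obtained by
replacing the pair $(e_1,e_r)$ with
\begin{equation}\label{eq:frames}
\begin{aligned}
(a,b)&=(e_1,\ e_r+tz^{-1}e_1)&&\text{if }t\neq\infty,\\
(a',b')&=(z^{-1}e_1+t^{-1}e_r,\ ze_r)&&\text{if }t\neq 0.
\end{aligned}
\end{equation}
For $t\neq 0,\infty$ we have $a'=t^{-1}b$ and $b'=zb-ta$. This is a regular change of
frame of determinant one, so the $W_t$ form a vector bundle on $X\times\PP^1$. Clearly
$W_0=W$, and $z^{-1}e_1$ spans over $U$ a subbundle $L(x)$ of $W_\infty$.

The pairs \eqref{eq:frames} lie in the plane of $e_1$ and $e_r$, and
\begin{equation}\label{eq:wedge}
a\wedge b=a'\wedge b'=e_1\wedge e_r.
\end{equation}
Hence $\deg W_t=0$. In the symplectic case, \eqref{eq:wedge} also shows that $\Omega$
has the same matrix in the new frames as in the old one, so it is a symplectic form
on the whole family. Next, $F\subset W_t$ for every $t$, because
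$e_1=a=za'-t^{-1}b'$. Since $\varphi$ kills $e_1$, it maps every vector of the new
frames into $F\otimes K$, and is therefore regular on the whole family. It is
nilpotent, kills $L(x)\subset W_\infty$ and, in the symplectic case, is symmetric for
$\Omega$, since all this holds away from $x$.

It remains to prove semistability. Let $W^-\subset W$ be the subsheaf which equals
$W$ away from $x$ and has frame $e_1,\dots,e_{r-1},ze_r$ on $U$. It is invariant, as
it contains $F$. It has degree $-1$ and lies in every $W_t$, as $ze_r=zb-ta=b'$. Thus
$W_t/W^-$ has length one. If $S\subset W_t$ is admissible, then $S\cap W^-$ is an
admissible subsheaf of the stable object $W$, and so
\[
\deg S\leq\deg(S\cap W^-)+1\leq 0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nonstable}
If $G\neq\GL(1,\CC)$, every connected component of $\M_G$ contains a point which is
not stable.
\end{proposition}

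\begin{proof}
Let $C$ be a component. Multiplying $\varphi$ by $s\in\CC^*$ preserves $C$, and
letting $s\to 0$ shows that $0$ is in the closure of $h(C)$. By (M2) the set $h(C)$
is closed. So $C$ contains a point whose Higgs field is nilpotent, and therefore
kills some line subbundle.

Suppose that all points of $C$ are stable. Consider the pairs $(W,L)$ where $W\in C$
has nilpotent Higgs field and $L\subset\ker\varphi$ is a line subbundle. Each such
$L$ is admissible, so $\deg L\leq -1$, and we may choose a pair with $\deg L$ maximal.
Apply Lemma \ref{lem:hecke} to it. Since $\PP^1$ is connected, the class of $W_\infty$
lies in $C$. By (M1), $W_\infty$ is then itself stable, and the pair
$(W_\infty,L(x))$ contradicts the maximality of $\deg L$.
\end{proof}

\begin{remark}
Facts (M1) and (M2) hold equally for $\GL(n,\R)$, where $\Omega$ is replaced by a
symmetric form $Q$. In that case there are components made up of stable points only
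\cite{hitchin:1992}. The step that fails is the use of \eqref{eq:wedge}: if
$e_1,e_r$ are isotropic and $Q(e_1,e_r)=1$, then $Q(b,b)=2t/z$ has a pole.
\end{remark}

\section{Connectedness of the space of $\U^*(2n)$-Higgs bundles}

We can now complete the proof.

\begin{theorem}
For $n\geq 1$, let $G$ be $\U^*(2n)$, or $\GL(n,\CC)$ with the degree fixed to be
zero. Then $\M_G$ is connected.
\end{theorem}

\begin{proof}
We use induction on the rank $r$ of the underlying vector bundle. If $r=1$, then
$\M_G=\Jac(X)\times H^0(X,K)$ is connected. Let $r\geq 2$. The source of each sum map
into $\M_G$ is a product of moduli spaces of smaller rank, so its image is connected.
All these images contain the trivial bundle with zero Higgs field, so their union is
connected. By Lemma \ref{lem:sums} and Proposition \ref{prop:nonstable}, this union
meets every component of $\M_G$. Hence there is only one component.
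\end{proof}

\end{document}
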